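\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{\textbf{Level sets of multi-moment maps on\\ nearly K\"ahler six-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regular level sets of the multi-moment map for nearly K\"ahler six-manifolds with two-torus symmetry. The inverse construction of Russo and Swann is extended to the level zero, and is shown to succeed exactly when the three-dimensional data are real-analytic. We then solve the constraint equations on these data. For every real number $s$, every principal $T^2$-bundle over every orientable three-manifold is the regular level set at $s$ in some nearly K\"ahler manifold, not required to be complete. For $s\neq0$ the reduced contact structure may be prescribed, subject only to the vanishing of its Euler class.
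\end{abstract}

\tableofcontents

\section{Introduction}

An $\mathrm{SU}(3)$-structure $(\sigma,\psi_\C=\psi_++i\psi_-)$ on a six-manifold $M$ is \emph{nearly K\"ahler} if
\begin{equation}\label{nk}
d\sigma=3\psi_+,\qquad d\psi_-=-2\sigma\wedge\sigma .
\end{equation}
Its metric is then Einstein \cite{Gray}. The homogeneous examples admit two-torus symmetry, as do those of Foscolo and Haskins \cite{FH} and the recent ones of Zhou \cite{Zhou} on $S^2\times S^4$. If $U,V$ generate an effective $T^2$-action preserving the structure, then $\nu=\sigma(U,V)$ is a multi-moment map. Its critical sets in the homogeneous cases are studied in \cite{Dixon,Russo}.

Russo and Swann \cite{RS} showed that a regular level set $\nu^{-1}(s)$ is a principal $T^2$-bundle over a three-manifold $Q$. For $s\ne0$ they found a system of constraint equations on $Q$, and their main result \cite[Theorem 5.1]{RS} recovers $M$ near the level set from a solution. This leaves three questions. The first concerns the level zero, which is excluded although on a closed manifold it is an interior value of $\nu$. The second is regularity: the theorem is stated for smooth data, but the evolution equations contain derivatives along $Q$. The third is existence. The constraints are solved in \cite{RS} on the Heisenberg group, and to our knowledge no general existence result for them has appeared since.

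The aim of this paper is to answer these questions. Theorem \ref{inverse} gives the inverse construction at every level, and shows that it succeeds if and only if the data are real-analytic. This step rests on Conti's embedding theorem \cite{Conti}; the analogous failure of smooth Cauchy problems in special holonomy is due to Bryant \cite{Bryant}. Our main result, Theorem \ref{main}, removes the constraints from the hypotheses:
\begin{quote}
\emph{For any $s\in\R$, a principal $T^2$-bundle over a three-manifold $Q$ is the regular level set $\nu^{-1}(s)$ of a nearly K\"ahler six-manifold with two-torus symmetry if and only if $Q$ is orientable.}
\end{quote}
The reduction $Q$ carries a contact structure. For $s\neq0$, Theorem \ref{nonzero} shows that the contact structures which occur, with any given bundle, are exactly those that are trivial as plane bundles. The manifolds $M$ we construct are neighbourhoods of the level set. Section \ref{closed} shows that in general they cannot be enlarged to closed ones.

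The two cases $s\neq0$ and $s=0$ need different methods. For $s\ne0$ we build divergence-free Legendrian frames from closed curves, following Sullivan's idea of using cycles directed by a cone field \cite{Sullivan}. At $s=0$ the reduced coframe is a contact sphere in the sense of Geiges and Gonzalo \cite{GG}, subject to further differential equations. We solve these by an ansatz of Gibbons--Hawking type followed by Dehn surgery; circle-invariant contact spheres were studied by Zessin \cite{Zessin}. The surgery links are drawn in circle bundles, as in Turaev's shadows \cite{Turaev}. Finally, the bundle is prescribed by identifying a cokernel with a space of symmetries, as in Moncrief's work on the Einstein constraints \cite{Moncrief}.

\section{Reduction at an arbitrary level}\label{reduction}

Three-manifolds are connected and without boundary, but need not be compact. Fix a basis $U,V$ of $\mathfrak t^2$. On $M$, let $G$ be the Gram matrix of $U,V$ and put $\rho=\det G-\nu^2$. We recall some facts from \cite[Sections 2--4]{RS}. One has $d\nu=3\psi_+(U,V,\cdot)$ and $|d\nu|^2=9\rho$. Where $\rho>0$ the action is free and has a metric connection $(\vartheta_1,\vartheta_2)$, and the forms
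\[
\alpha_0=\psi_-(U,V,\cdot),\qquad \alpha_1=\nu\vartheta_1+V\hook\sigma,\qquad \alpha_2=\nu\vartheta_2-U\hook\sigma
\]
descend to a coframe on each reduction. With $\eta=\alpha_0/\sqrt\rho$ we have
\begin{equation}\label{su3}
\sigma=\frac{d\nu}{3\sqrt\rho}\wedge\eta+\omega_1,\qquad
\psi_\C=(\omega_2+i\omega_3)\wedge\Bigl(\frac{d\nu}{3\sqrt\rho}+i\eta\Bigr),
\end{equation}
where
\begin{equation}\label{su2}
\begin{aligned}
\omega_1&=\nu\,\vartheta_1\wedge\vartheta_2-\vartheta_1\wedge\alpha_2+\vartheta_2\wedge\alpha_1-\nu\rho^{-1}\alpha_1\wedge\alpha_2,\\
\sqrt\rho\,\omega_2&=\rho\,\vartheta_1\wedge\vartheta_2+\nu(\vartheta_1\wedge\alpha_2-\vartheta_2\wedge\alpha_1)-\alpha_1\wedge\alpha_2,\\
\sqrt\rho\,\omega_3&=\vartheta_1\wedge(G\alpha)_1+\vartheta_2\wedge(G\alpha)_2,\qquad (G\alpha)_i=G_{i1}\alpha_1+G_{i2}\alpha_2 .
\end{aligned}
\end{equation}
These identities are pointwise algebra and hold also where $\nu=0$.

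Now fix $s\in\R$. Let $E\to Q$ be a principal $T^2$-bundle with connection $(\vartheta_1,\vartheta_2)$ and curvature $\Theta_i=d\vartheta_i$. Let $\alpha_0,\alpha_1,\alpha_2$ be a coframe on $Q$, and $G$ a positive definite matrix function with $\rho=\det G-s^2>0$. Each such value of $(G,s)$ comes from a pair of vectors in $\C^3$, so \eqref{su2} with $\nu=s$ defines an invariant $\mathrm{SU}(2)$-structure on $E$. The restriction of \eqref{nk} to a hypersurface is the \emph{nearly hypo} system \cite{FIMU}, which in our labelling reads
\begin{equation}\label{hypo}
d\omega_1=-3\omega_3\wedge\eta,\qquad d(\omega_2\wedge\eta)=-2\omega_1\wedge\omega_1 .
\end{equation}
Put $f=4\det G/\rho$. Then $\omega_1\wedge\omega_1=-\frac12f\,\vartheta_1\wedge\vartheta_2\wedge\alpha_1\wedge\alpha_2$. Comparing the coefficients of $1,\vartheta_1,\vartheta_2,\vartheta_1\wedge\vartheta_2$, we find that \eqref{hypo} is equivalent to
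\begin{gather}
d\alpha_0=f\alpha_1\wedge\alpha_2,\label{c1}\\
s\Theta_1=d\alpha_1-3\rho^{-1}(G\alpha)_2\wedge\alpha_0,\qquad
s\Theta_2=d\alpha_2+3\rho^{-1}(G\alpha)_1\wedge\alpha_0,\label{c2}\\
\Theta_i\wedge\alpha_0=-s\,d(\rho^{-1}\alpha_i\wedge\alpha_0),\qquad
\Theta_2\wedge\alpha_1-\Theta_1\wedge\alpha_2=s\,d(\rho^{-1}\alpha_1\wedge\alpha_2).\label{c3}
\end{gather}
Here and below $i=1,2$. We call a solution $(G,\alpha,\vartheta)$ \emph{reduction data at level $s$}. By \eqref{c1}, $\xi=\ker\alpha_0$ is a contact structure. If $s\ne0$, then multiplying \eqref{c3} by $s$ and using \eqref{c1}, \eqref{c2} and $s^2/\rho=f/4-1$ turns it into $d(f\alpha_i\wedge\alpha_0)=0$. So for $s\neq0$ these are the data of \cite[Theorem 5.1]{RS}.

We will produce solutions from pairs of two-forms. Two pointwise independent two-forms on $Q$ vanish together on a unique plane field $\xi$, spanned by their kernels.

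\begin{lemma}\label{coframe}
If the plane field of $\gamma=(\gamma_1,\gamma_2)$ is contact, there is a unique coframe with
\[
\gamma_i=e_i\wedge e_0,\qquad de_0=e_1\wedge e_2 .
\]
It depends analytically on the two-jet of $\gamma$.
\end{lemma}
\begin{proof}
Locally write $\xi=\ker\alpha$ and $\gamma_i=\beta_i\wedge\alpha$. On $\xi$ we have $d\alpha=c\,\beta_1\wedge\beta_2$ with $c\neq0$. This forces $e_0=c^{-1/3}\alpha$. Then $e_i$ is the unique form with $\gamma_i=e_i\wedge e_0$ that annihilates the Reeb field of $e_0$.
\end{proof}

We call such a pair \emph{admissible} if both forms are closed, and orient $Q$ by $e_0\wedge e_1\wedge e_2$. Closedness says $de_i\wedge e_0=0$, so
\begin{equation}\label{B}
de_1=B_{11}\,e_2\wedge e_0+B_{12}\,e_0\wedge e_1,\qquad de_2=B_{21}\,e_2\wedge e_0+B_{22}\,e_0\wedge e_1 .
\end{equation}
The matrix $B$ is symmetric because $d(e_1\wedge e_2)=0$. The pair is \emph{positive} if $B$ is positive definite. Substitution in \eqref{c1}--\eqref{c3} gives the following.

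\begin{prop}\label{pairs}
\begin{enumerate}
\item[\textup{(i)}] Let $s\ne0$, let $\gamma$ be admissible, and let $G$ be a constant positive definite matrix with $\det G>s^2$. Put $\alpha_0=e_0$ and $\alpha_i=e_i/\sqrt f$. Then the forms $\Theta_i$ defined by \eqref{c2} are closed, and any connection with this curvature gives reduction data at level $s$.
\item[\textup{(ii)}] Reduction data at level $0$ are equivalent to a positive pair together with a connection satisfying
\begin{equation}\label{zero}
\Theta_i\wedge e_0=0,\qquad \Theta_1\wedge e_2=\Theta_2\wedge e_1 .
\end{equation}
The correspondence is $\alpha_0=e_0$, $\alpha_i=e_i/2$, $G=3B^{-1}$.
\end{enumerate}
\end{prop}

\section{Analyticity and the inverse construction}

Reduction data are \emph{analytic} if $G$, the coframe and the curvature are real-analytic in some analytic atlas of $Q$. They are \emph{realised} if there is a nearly K\"ahler six-manifold with $T^2$-symmetry for which $s$ is a regular value and $\nu^{-1}(s)=E$, inducing the given data. We use Conti's theorem \cite{Conti}: a real-analytic nearly hypo structure is induced by an embedding as a hypersurface in a nearly K\"ahler six-manifold. We only need it locally.

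\begin{theorem}\label{inverse}
Reduction data at any level $s\in\R$ are realised if and only if they are analytic. The germ of the nearly K\"ahler structure along $E$ is then unique up to equivariant diffeomorphism.
\end{theorem}
\begin{proof}
An Einstein metric is analytic in harmonic coordinates \cite{DK}. By \eqref{nk} we have $\Delta\sigma=12\sigma$, so $\sigma$ is analytic, and so are $\psi_+=d\sigma/3$ and $\psi_-={*}\psi_+$. Killing fields are analytic too. Hence a regular level set, its quotient and the induced data are analytic.

For uniqueness, let $t$ be the signed distance from $E$ and use normal coordinates on a neighbourhood of $E\times\{0\}$ in $E\times\R$. Then $\sigma=dt\wedge\eta+\omega_1$ and $\psi_\C=(\omega_2+i\omega_3)\wedge(dt+i\eta)$ for a family of $\mathrm{SU}(2)$-structures on $E$. Equations \eqref{nk} and $d\psi_+=0$ give
\[
\partial_t\omega_1=d\eta+3\omega_2,\qquad
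\partial_t(\omega_2\wedge\eta)=d\omega_3-4\eta\wedge\omega_1,\qquad
\partial_t(\omega_3\wedge\eta)=-d\omega_2 .
\]
The stabiliser of $(\omega_1,\omega_2\wedge\eta,\omega_3\wedge\eta)$ in $\mathrm{GL}(5,\R)$ has identity component $\mathrm{SU}(2)$. So these equations determine all $t$-derivatives of the structure at $t=0$, and analyticity determines the germ.

Conversely, suppose the data are analytic. Locally we can trivialise $E$ so that the connection forms are given by analytic primitives of $\Theta_i$. The transition functions have analytic differentials, so \eqref{su2} is an analytic nearly hypo structure on $E$. Conti's theorem gives local extensions. Written in normal coordinates, they agree on overlaps by uniqueness, and define a $T^2$-invariant nearly K\"ahler structure on an invariant neighbourhood of $E\times\{0\}$. Along $E$ we have $\nu=\omega_1(U,V)=s$ and $d\nu=3\sqrt\rho\,dt\neq0$. Shrinking the neighbourhood gives $\nu^{-1}(s)=E$, and \eqref{su3} shows that the induced data are the given ones.
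\end{proof}

\begin{remark}
Section \ref{invariant} gives admissible pairs on a ball for which $B$ is constant on an open set but is not constant. By Proposition \ref{pairs}(i) they give smooth data satisfying the hypotheses of \cite[Theorem 5.1]{RS}. These data are not analytic, so they are not realised. Thus analyticity has to be added to that statement.
\end{remark}

Every smooth manifold has a compatible analytic structure. On an analytic manifold each de Rham class has an analytic representative, and analytic forms are dense in the Whitney $C^k$-topologies \cite{Cartan,Grauert}. So a closed form can be approximated, in these topologies, by closed analytic forms in the same class. We use this below without further comment.

\section{Non-zero levels}

Let $\xi=\ker\alpha$ be a contact structure on $Q$. The map $Y\mapsto Y\hook(\alpha\wedge d\alpha)$ identifies sections of $\xi$ with two-forms vanishing on $\xi$. We call $Y$ \emph{closed} or \emph{exact} if its two-form is. Every class in $H^2(Q,\R)$ contains a closed section, since for any two-form $\gamma$ there is a function $u$ such that $\gamma-d(u\alpha)$ vanishes on $\xi$. An admissible pair with plane field $\xi$ is the same as a frame of $\xi$ made of closed sections.

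A \emph{box} is a chart onto $(-2,2)^3$, extending to a neighbourhood of the closed cube, in which $\alpha=w\,(dz-y\,dx)$ with $w>0$. There $\xi$ is spanned by $X_1=\partial_x+y\partial_z$ and $X_2=\partial_y$. If a section $X$ is compactly supported in a box and has zero Euclidean divergence, then $w^{-2}X$ is exact, with a primitive supported in the box. A piecewise smooth Legendrian path $c$ is \emph{directed by $Y$} if $d\alpha(Y,\dot c)>0$ on each closed smooth piece.

\begin{lemma}\label{smear}
Let $c$ be a closed path in a box, directed by $Y$. Then there is an exact section $W$, with a primitive supported in the box, such that $d\alpha(Y,W)\ge0$ everywhere and $d\alpha(Y,W)>0$ along $c$.
\end{lemma}
\begin{proof}
Give $\R^3$ the Heisenberg group structure for which $X_1,X_2$ are left-invariant. Take $\chi\geq0$ supported near the identity and positive there, and put
\[
X(q)=\int\chi\bigl(q\,c(t)^{-1}\bigr)\bigl(\dot x(t)X_1+\dot y(t)X_2\bigr)_q\,dt .
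\]
For a test function $u$ we have $\int Xu=\iint\chi(g)\frac{d}{dt}u(g\,c(t))\,dt\,dg=0$, so $X$ is divergence-free. The translates $gc$ are directed by $Y$ for $g$ near the identity. Hence $W=w^{-2}X$ works.
\end{proof}

\begin{lemma}\label{tube}
Let $\Gamma\subset\R^3$ be a compact Legendrian arc projecting to a straight segment in the $(x,y)$-plane, with unit normal $n$. Every neighbourhood of $\Gamma$ supports a divergence-free field $p_1X_1+p_2X_2$ with $(p_1,p_2)=n$ on $\Gamma$ and with $|p_1|,|p_2|$ bounded by an absolute constant.
\end{lemma}
\begin{proof}
Orientation-preserving motions of the plane lift to maps preserving $dz-y\,dx$. So we may assume that $\Gamma$ lies on the $x$-axis and $n=(0,1)$. Since $[X_2,X_1]=\partial_z$, the field
\[
L_{yy}X_1+(L_z-L_{xy}-yL_{yz})X_2
\]
is divergence-free for every function $L$. Take $L=\kappa(x)\,z\,\chi(z/\delta^3)\chi(y/\delta)$, where $\chi$ is a fixed cut-off equal to $1$ near $0$, and $0\le\kappa\le1$ is a cut-off equal to $1$ on $\Gamma$. As $\delta\to0$ we have $L_{yy}=O(\delta)$ and $L_{xy}=O(\delta^2)$, while $L_z$ and $yL_{yz}$ are bounded in terms of $\chi$ alone. On $\Gamma$ the field is $X_2$.
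\end{proof}

\begin{prop}\label{frame}
Let $Y$ be a nowhere vanishing section of $\xi$. There is an exact section $P$ such that every class in $H^2(Q,\R)$ contains a closed section $W$ with $d\alpha(Y+P,W)>0$ everywhere.
\end{prop}
\begin{proof}
Near any point there are first integrals $x,z$ of $Y$ with $\alpha=w(dz-y\,dx)$, and the contact condition makes $(x,y,z)$ coordinates. After changing signs and rescaling we get an arbitrarily small box, centred at the point, in which $Y$ is a negative multiple of $X_2$. In it, a Legendrian path is directed by $Y$ exactly when $\dot x>0$. Choose a locally finite family of such boxes $O_j$ whose central cubes $C_j=[-\frac1{100},\frac1{100}]^3$ cover $Q$. Fix a metric on $Q$.

\emph{Forward paths.} In $O_j$ choose a segment $A_j=\{(x,b,c+bx):|x|\le1\}$ with $|b|,|c|<\frac1{100}$. Finitely many given arcs meet these segments only for a null set of $(b,c)$, so inductively we can make the $A_j$ disjoint. Add to $c+bx$ an affine function times a fixed cut-off, and take the one-jet. This gives, through each point of $C_j$, a Legendrian path in $O_j$ from the left end of $A_j$ to its right end. These paths have $\dot x=1$ and form a compact family. Hence there is $\delta_j>0$ such that they, and all forward integral curves of $X_1$ in $O_j$, are directed by $Y+P$ whenever $|P|<\delta_j$ on $O_j$.

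\emph{Return paths.} After a Heisenberg translation, $A_j$ lies on the $x$-axis. Given $\varepsilon>0$ and an integer $N$, put $\lambda=2/N$, $r=3\lambda/(2\varepsilon)$ and $x_k=1-k\lambda$. Starting from $(x_k,0,0)$, follow in turn
\[
X_2-\varepsilon X_1,\qquad X_1,\qquad -X_2-\varepsilon X_1,\qquad X_1
\]
for times $r$, $\varepsilon r$, $r$, $\lambda/2$. The path ends at $(x_{k+1},0,0)$. Its first and third arcs lie on the curves
\[
\{x=x_k-\varepsilon y,\ z=-\tfrac12\varepsilon y^2\},\qquad
\{x=x_k-\tfrac32\lambda+\varepsilon y,\ z=\tfrac12\varepsilon y^2\}.
\]
For $k=0,\dots,N-1$ these $2N$ arcs are therefore disjoint. Together the paths lead from the right end of $A_j$ back to the left end. For fixed $\varepsilon$ and large $N$ they stay as close to $A_j$ as we wish.

On the $2N$ arcs $d\alpha(Y,\dot c)\geq-K\varepsilon$, where $K$ depends only on the box. Apply Lemma \ref{tube} to each arc, with disjoint supports and with the normal chosen so that $dx\wedge dy(n,\dot c)>0$. Multiply the sum by $K'\varepsilon w^{-2}$ for a suitable $K'$. We get an exact section $P_j$ such that the arcs are directed by $Y+P_j$ and $|P_j|\le K''\varepsilon$. The constants do not depend on $\varepsilon$ or $N$. Choose $\varepsilon$ so that $|P_j|<\delta_k$ for every $O_k$ meeting $O_j$. Then choose $N$ so that the return paths and the $P_j$ lie in disjoint neighbourhoods of the $A_j$. Put $P=\sum_jP_j$.

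\emph{Conclusion.} Every point of $C_j$ now lies on a closed path in $O_j$ directed by $Y+P$. By Lemma \ref{smear} and compactness there is an exact $W_j$, with a primitive supported in $O_j$, such that $d\alpha(Y+P,W_j)$ is non-negative everywhere and positive on $C_j$. If $W^0$ is any closed section in the given class, take $W=W^0+\sum_j\Lambda_jW_j$ with sufficiently large constants $\Lambda_j$.
\end{proof}

\begin{theorem}\label{nonzero}
Let $s\neq0$, let $E\to Q$ be a principal $T^2$-bundle and let $\xi$ be a contact structure on $Q$. Then $E$ is the regular level set $\nu^{-1}(s)$ of a nearly K\"ahler six-manifold, with reduced contact structure $\xi$, if and only if $\xi$ is trivial as a plane bundle. The Gram matrix along $E$ may be taken to be any constant positive definite $G$ with $\det G>s^2$.
\end{theorem}
\begin{proof}
The condition is necessary because $\alpha_1,\alpha_2$ trivialise $\xi^*$. Conversely, if $\xi$ is trivial then it has a contact form and a nowhere vanishing section. Let $c_1,c_2\in H^2(Q,\R)$. Proposition \ref{frame} gives a nowhere vanishing closed section $Y$ in the class $c_1$. Applying the proposition again, now to $Y$, gives an admissible pair with plane field $\xi$ and classes $c_1,c_2$.

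Approximate this pair in the Whitney $C^1$-topology by closed analytic forms in the same classes. The new plane field is joined to $\xi$ by a path of contact structures. If the approximation is close enough, the vector field in Moser's proof of Gray stability \cite{Geiges} is bounded in a complete metric. So the two plane fields are isotopic. Pulling back the forms and the analytic atlas, we get an analytic admissible pair with plane field $\xi$ and classes $c_1,c_2$.

In Proposition \ref{pairs}(i) the curvature classes are
\[
[\Theta_1]=-\frac{3(G_{21}c_1+G_{22}c_2)}{s\rho\sqrt f},\qquad
[\Theta_2]=\frac{3(G_{11}c_1+G_{12}c_2)}{s\rho\sqrt f}.
\]
Since $G$ is invertible, we can choose $c_1,c_2$ to make this the real characteristic class of $E$. Then $E$ has a connection with curvature $\Theta$, and Theorem \ref{inverse} applies.
\end{proof}

\section{Circle-invariant pairs}\label{invariant}

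We turn to the level zero, where we need positive pairs. Let $\phi(u,v)$ be a smooth function on $\R^2$ with negative definite Hessian, such that $\{\phi\ge0\}$ is compact with non-empty interior. The surface
\[
S_\phi=\{(u,v,a):a^2=\phi(u,v)\}
\]
is a sphere, which we orient by the smooth area form $du\wedge dv/a$. We call $\{a=0\}$ its \emph{equator}. Choose a vector field $N$ on $\R^2$ with $N\phi=-2$ near $\{\phi=0\}$, and put $\lambda=N^u\,dv-N^v\,du$. The form
\[
F=a^{-3}du\wedge dv-d(\lambda/a)
\]
equals $-(\operatorname{div}N)\,du\wedge dv/a$ near the equator, so it is smooth on $S_\phi$.

Consider a principal $\R/\tau\Z$-bundle over an open subset of $S_\phi$, with fibre coordinate $t$. A \emph{folded connection} is a connection form $\varpi$ defined off the equator such that $d\varpi=a^{-3}du\wedge dv$ and $\varpi_0=\varpi-\lambda/a$ extends smoothly. This does not depend on $N$, since another choice changes $\lambda$ near the equator by a smooth multiple of $d\phi=2a\,da$.

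\begin{prop}\label{ansatz}
A folded connection defines a positive pair $\gamma_1=du\wedge\varpi$, $\gamma_2=dv\wedge\varpi$ on the total space. Its orientation is that of the base followed by the fibre, and
\[
e_0=a\varpi,\quad e_1=\frac{du}a-\frac{\phi_v}2\varpi,\quad e_2=\frac{dv}a+\frac{\phi_u}2\varpi,\qquad
B=-\frac12\begin{pmatrix}\phi_{vv}&-\phi_{uv}\\-\phi_{uv}&\phi_{uu}\end{pmatrix}.
\]
\end{prop}
\begin{proof}
Near the equator the relation $N\phi=-2$ gives
\[
e_0=a\varpi_0+\lambda,\qquad e_1=-N^u\,da-\tfrac12\phi_v\varpi_0,\qquad e_2=-N^v\,da+\tfrac12\phi_u\varpi_0 .
\]
So the $e_j$ are smooth. They form a coframe because $e_0\wedge e_1\wedge e_2=\varpi_0\wedge du\wedge dv/a$. Off the equator we compute $e_i\wedge e_0=\gamma_i$, $d\gamma_i=0$ and
\[
de_0=da\wedge\varpi+a^{-2}du\wedge dv=e_1\wedge e_2,\qquad de_1=-\tfrac12d\phi_v\wedge\varpi,\qquad de_2=\tfrac12d\phi_u\wedge\varpi .\qedhere
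\]
\end{proof}

For $\phi_0=1-u^2-v^2$ we get the round sphere $S$ and $B=\mathrm{Id}$. The preimage in $S$ of a chord of the unit disc is a circle, the \emph{double} of the chord. The form $\lambda/a$ restricts smoothly to it, so a folded connection restricts to an ordinary connection over it. A \emph{cap} is a disc in $S$, smaller than a hemisphere, bounded by such a circle.

\begin{lemma}\label{fill}
Let $\varpi=dt+A$ be a folded connection on the trivial bundle over a collar of the boundary of a cap $\Delta$. If $\oint_{\partial\Delta}A\ge-2\pi$, then after changing $\phi_0$ inside $\Delta$ it extends to a folded connection on the trivial bundle over the cap.
\end{lemma}
\begin{proof}
We need to extend $A-\lambda/a$ to a primitive of $F$. This is possible exactly when $\oint A$ equals the number $\Phi(\Delta)=\int_\Delta F+\oint_{\partial\Delta}\lambda/a$.

Consider first a cap $\{u\ge u_1\}$ and the function $\phi=k(u)-v^2$, where $k=1-u^2-\Lambda\psi(u)$. Here $\Lambda\geq0$, and $\psi$ is convex, zero for $u\le u_2$ and positive for $u>u_2$, with $u_1<u_2<1$. Let $u_*$ be the positive zero of $k$. Taking $N=-(2/k')\partial_u$, we have $F=(2/k')'\,du\wedge dv/a$, and
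\[
\Phi=2\pi\Bigl(\frac2{k'(u_*)}-\frac2{k'(u_1)}\Bigr)+\frac{4\pi}{k'(u_1)}=\frac{4\pi}{k'(u_*)} .
\]
For $\Lambda=0$ this is $-2\pi$. As $\Lambda\to\infty$ we have $u_*\to u_2$, and concavity gives $|k'(u_*)|\ge k(u_2)/(u_*-u_2)\to\infty$. So $\Phi$ can be increased by any amount in $[0,2\pi)$.

Now make such a change in many disjoint small caps inside $\Delta$. By Stokes' theorem the increments add, so $\Phi(\Delta)$ takes every value in $[-2\pi,\infty)$.
\end{proof}

Let $Z_0,Z_1,Z_2$ be the frame dual to $e_0,e_1,e_2$. By a \emph{closed line} we mean a closed orbit of a constant unit combination of $Z_1$ and $Z_2$. It is a Legendrian knot, so it has a contact framing.

\begin{lemma}\label{surgery}
Let $c$ be a closed line of a positive pair, with $B=\mathrm{Id}$ near $c$. The manifold obtained by surgery on $c$, with coefficient $+1$ relative to the contact framing, has a positive pair which is unchanged outside an arbitrarily small neighbourhood of $c$.
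\end{lemma}
\begin{proof}
Let $c$ be an orbit of $Z$ with period $\tau$. Take a folded connection for $\phi_0$ on the trivial $\R/\tau\Z$-bundle over a cap. The fibre over a point $(u,v,0)$ is an orbit of $vZ_1-uZ_2$ with period $\tau$, and we choose the cap and the point so that this field is $Z$. Both coframes satisfy the Maurer--Cartan equations of $\mathrm{SU}(2)$. Flow along $Z$ for time $t\in\R/\tau\Z$, and then along small constant combinations orthogonal to $Z$. In the resulting coordinates the two coframes agree. So we may identify a neighbourhood of $c$ with the bundle over a small cap $\Delta$. By invariance, the contact framing is the framing by neighbouring fibres.

Let $m$ be the meridian, oriented like $\partial\Delta$, and let $\ell$ be a fibre on the boundary torus. Then $\oint_m\varpi=-2\pi$ and $\oint_\ell\varpi=\tau$. Trivialise the bundle over a collar of $\partial\Delta$ by a section in the class $m+\ell$. In this trivialisation $\oint A=\tau-2\pi$. Lemma \ref{fill} now glues in a solid torus with meridian $m+\ell$.
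\end{proof}

\begin{lemma}\label{chord}
Suppose $\phi=\phi_0$ near a chord, and a horizontal lift of its double closes after one turn. Then the lift is a closed line, and its framing by the fibre direction is the contact framing plus one.
\end{lemma}
\begin{proof}
Rotate so that the chord is $\{v=\text{const}\}$. Then $e_0$ and $e_2$ vanish on the lift, so it is an orbit of $Z_1$. Along it $Z_1u=a$ and $Z_1a=-u$. The components of $\partial_t$ along $(Z_2,Z_0)$ are $(-u,a)$, and this vector makes one positive turn. The frame $(Z_1,Z_2,Z_0)$ is positively oriented.
\end{proof}

\section{Surgery along chords}

Take chords $\ell_1,\dots,\ell_n$ of the unit disc with distinct end points. These points divide the equator of $S$ into $2n$ arcs. On each arc choose a small cap, so that the caps miss one another and the doubles $\tilde\ell_j$. Let $R\to S$ be a principal $\R/\Z$-bundle with a smooth connection $\vartheta$ whose curvature is supported inside the caps. The integral of the curvature over a cap is its \emph{flux}. We orient $R$ by the base followed by the fibre.

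A \emph{chord link} is a link in $R$ consisting of one horizontal lift of each $\tilde\ell_j$, closing after one turn and framed by the fibre direction. As in the proof of Lemma \ref{surgery}, raising the flux of a cap by one changes $R$ by $+1$ surgery on a fibre and leaves everything outside the cap unchanged.

\begin{prop}\label{realise}
If all fluxes are positive, the manifold obtained by surgery on a chord link has a positive pair.
\end{prop}
\begin{proof}
Let $S'$ be the complement of slightly smaller caps that still contain the support of the curvature. On $S'$ the form $F$ is exact. So there is a one-form $A_0$ with $dA_0=a^{-3}du\wedge dv$ and $A_0-\lambda/a$ smooth. The circles $\tilde\ell_j$ are independent in $H_1(S',\R)$: the equatorial path between the two caps adjacent to an end point of $\ell_j$ crosses $\tilde\ell_j$ once and misses the others. Adding a closed form, we can therefore assume $\oint_{\tilde\ell_j}A_0=0$ for all $j$.

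Rescale the fibres to length $\tau$. Then $\varpi=\tau\vartheta+A_0$ is a folded connection over $S'$. Its horizontal lifts of the $\tilde\ell_j$, with the same initial points as before, are closed. As $\tau\to\infty$ they converge in $C^1$ to the given link, so for large $\tau$ they form an isotopic framed link.

In a trivialisation of $R$ over a cap with flux $\kappa>0$ we have $\oint A=\tau\kappa+\oint A_0$. This exceeds $-2\pi$ for large $\tau$. Lemma \ref{fill} and Proposition \ref{ansatz} give a positive pair on $R$ with $B=\mathrm{Id}$ near the link. Now apply Lemmas \ref{chord} and \ref{surgery} to each component.
\end{proof}

To see which manifolds arise we use two standard moves of Kirby calculus \cite[Chapter 5]{GS}.
\begin{itemize}
\item[(K1)] Suppose a $0$-framed unknot bounds a disc meeting the rest of the link in two points, on different integrally framed components. Then we may delete it, cut the two strands at the disc, and join the two ends on each side. This is a handle slide followed by a cancellation, and even framings remain even.
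\item[(K2)] Suppose two $0$-framed meridians of a component form a closed two-braid around it, with linking number $\epsilon=\pm1$. Then we may delete them and change the framing of that component by $-2\epsilon$. Indeed, they amount to $\epsilon/2$ surgery on one meridian, which is removed by a Rolfsen twist.
\end{itemize}

\begin{prop}\label{topology}
Every closed oriented three-manifold $Q$ is obtained by surgery on a chord link with positive fluxes.
\end{prop}
\begin{proof}
\emph{Step 1: links from heights.} Assign to the chords distinct upper heights $h_j^+$ and distinct lower heights $h_j^-$ in $(-\frac1{10},\frac1{10})$. Let $g$ be a function of the longitude that is locally constant outside the caps and equals $h_j^+-h_j^-$ near the end points of $\ell_j$. Let $\chi(a)$ pass from $0$ to $1$ in a thin collar of the equator. The connection $dt-g\,d\chi$ on $S\times\R/\Z$ has a chord link whose $j$th component lies at height $h_j^+$ over the upper hemisphere and $h_j^-$ over the lower one. All fluxes exceed $-\frac12$.

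Raise one flux by one. The total space becomes $S^3$, and the link lies in a ball. It consists of $0$-framed unknots, with crossings determined by the heights.

\emph{Step 2: presenting $Q$.} The manifold $Q$ is obtained by surgery on a link $L\subset S^3$ with even framings \cite{Kaplan}. Put $L$ in an arc presentation \cite{Cromwell}. This means that $L$ consists of chords of the disc at distinct heights $h_j^+$, joined by vertical segments over distinct boundary points, which we call vertices. Split each vertex into two nearby points, so that the chords have distinct end points. Choose a base vertex on each component. Order the chords by running once around each component in turn, starting at its base vertex, and let $h_j^-$ increase in this order.

At each vertex other than a base vertex, add a short chord cutting off the two end points. Give it an upper height below all the $h_j^+$ and a lower height above all the $h_j^-$. Its lift is a small $0$-framed circle around the two strands that cross the equator there. Apply (K1) to these circles in turn. Each move joins different components, because we left out the base vertices.

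Over the upper hemisphere we now see $L$, cut open at its base vertices. Over the lower hemisphere we see one arc for each component. These arcs are monotone in height and occupy disjoint ranges of heights. So each can be moved, within its own range, to a short arc near its base vertex. The resulting link is $L$, with some even framings.

To correct a framing by $\pm2$, add two short crossing chords that cut off a single end point at the base vertex. Choose their heights as for the previous short chords, and so that they are linked. Either sign of the linking number is possible, and (K2) applies. Using several nested pairs we obtain the required framings. Thus $Q$ is obtained from a chord link whose fluxes exceed $-\frac12$.

\emph{Step 3: making the fluxes positive.} Consider an arc of the equator with flux $\kappa$. Insert in it two short crossing chords, dividing it into five arcs. Change the connection near the arc so that the five fluxes are, in order,
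\[
\kappa-2\delta,\quad \delta,\quad -\delta,\quad \delta,\quad \delta
\]
for a small $\delta>0$. The two new circles overlap in a lens containing the third cap. Each encloses total flux zero, so their horizontal lifts $m_1,m_2$ are closed. For small $\delta$ these are $0$-framed meridians of a fibre $F_3$ over the third cap.

Draw the two circles side by side and anticlockwise, with $m_1$ on the left. A horizontal lift descends by the enclosed flux, so it rises by $\delta$ around the lens. Hence the height of $m_1$ minus that of $m_2$ is larger by $\delta$ at the top crossing than at the bottom one. Choose the lifts so that these differences are $\delta/2$ and $-\delta/2$. Both crossings are then positive, and the linking number is $+1$.

Now raise the first and third fluxes by one, so that all five are positive, and add $m_1,m_2$ to the link. This adds four surgeries: $+1$ on a fibre $F_1$ over the first cap, $+1$ on $F_3$, and $0$ on $m_1$ and $m_2$. By (K2) the last three amount to $-1$ surgery on $F_3$. The fibres $F_1$ and $F_3$ are parallel in the complement of the old link, so the remaining two surgeries cancel. Doing this in every arc proves the claim.
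\end{proof}

\section{The zero level}

We can now solve the first half of the constraints in Proposition \ref{pairs}(ii).

\begin{prop}\label{positive}
Every orientable three-manifold has an analytic positive pair.
\end{prop}
\begin{proof}
If $Q$ is closed, Propositions \ref{realise} and \ref{topology} give a smooth positive pair. Positivity is a $C^3$-open condition on closed forms, so we can approximate by an analytic pair. If $Q$ is not compact, it immerses in $\R^3\subset\mathrm{SU}(2)$ by Whitehead's theorem \cite{Whitehead}. We pull back the analytic atlas and the left-invariant pair with $B=\mathrm{Id}$.
\end{proof}

It remains to solve \eqref{zero} in a given cohomology class. The possible obstructions come from symmetries, and positivity makes them vanish.

\begin{lemma}\label{symmetry}
Let $\gamma$ be a positive pair on a closed manifold, and let $K$ be a vector field with $\Lie_Ke_j=0$ for $j=0,1,2$. Then the forms $K\hook\gamma_i$ are exact.
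\end{lemma}
\begin{proof}
Regard $e$ as an $\R^3$-valued form, and put $m=e(K)$ and $\hat B=\operatorname{diag}(1,B)$. By Cartan's formula and \eqref{B},
\[
dm(X)=-\hat B\bigl(m\times e(X)\bigr).
\]
So if $K\not\equiv0$, then $m$ has no zeros. Suppose $dm(X)$ is a multiple of $m$. Pairing with $m\times e(X)$ and using $\hat B>0$ gives $m\times e(X)=0$. Thus $m/|m|\colon Q\to S^2$ is a submersion with fibres tangent to $K$. It is a fibre bundle because $Q$ is compact, and its fibres are connected because $S^2$ is simply connected. The form $K\hook\gamma_i$ is closed and annihilates $K$. So it is the pull-back of a closed form on $S^2$, and is exact.
\end{proof}

\begin{prop}\label{curvature}
For an analytic positive pair, any two classes in $H^2(Q,\R)$ have analytic representatives $\Theta_1,\Theta_2$ satisfying \eqref{zero}.
\end{prop}
\begin{proof}
Use the analytic metric $\sum e_j^2$. For a pair of two-forms $\Theta$, define a vector field $\mathcal C(\Theta)$ by
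\[
\langle \mathcal C(\Theta),K\rangle\,e_0\wedge e_1\wedge e_2=\Theta_1\wedge(K\hook\gamma_2)-\Theta_2\wedge(K\hook\gamma_1).
\]
Since $K\hook\gamma_i=e_i(K)e_0-e_0(K)e_i$, equations \eqref{zero} say that $\mathcal C(\Theta)=0$. Choose analytic representatives $\Theta^0$, and put $\mathcal D\beta=\mathcal C(d\beta)$ for pairs of one-forms $\beta$. We must solve $\mathcal D\beta=\mathcal C(\Theta^0)$ with $\beta$ analytic.

Integration by parts gives $\mathcal D^*K=({*}\Lie_K\gamma_2,-{*}\Lie_K\gamma_1)$. The map $\gamma\mapsto e$ of Lemma \ref{coframe} commutes with diffeomorphisms. Linearising it, we obtain a differential operator $\mathcal A$ with analytic coefficients such that
\[
\mathcal PK\coloneqq\Lie_Ke=\mathcal A\mathcal D^*K .
\]
Now $\Lie_Ke=d(e(K))+K\hook de$, so $\mathcal P$ is a first-order operator with injective symbol. Hence $\mathcal P^*\mathcal P=\mathcal D\mathcal A^*\mathcal P$ is elliptic with analytic coefficients. It suffices to solve $\mathcal P^*\mathcal PX=\mathcal C(\Theta^0)$, for then $X$ is analytic by elliptic regularity and $\beta=\mathcal A^*\mathcal PX$ works.

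If $Q$ is closed, the equation is solvable when $\mathcal C(\Theta^0)$ is $L^2$-orthogonal to $\ker\mathcal P$. This holds by Lemma \ref{symmetry} and Stokes' theorem. If $Q$ is not compact we use Malgrange's theorem \cite{Malgrange}: a determined elliptic operator with analytic coefficients on a connected non-compact manifold is surjective on smooth sections.
\end{proof}

Putting the two cases together, we reach our main result.

\begin{theorem}\label{main}
Let $s\in\R$ and let $E\to Q$ be a principal $T^2$-bundle over a three-manifold. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There is a nearly K\"ahler six-manifold with effective $T^2$-symmetry for which $s$ is a regular value of $\nu$ and $\nu^{-1}(s)$ is equivariantly diffeomorphic to $E$.
\item[\textup{(ii)}] The manifold $Q$ is orientable.
\end{enumerate}
\end{theorem}
\begin{proof}
A reduction carries a coframe, so (i) implies (ii). Conversely, take the analytic positive pair of Proposition \ref{positive}. Its contact structure is trivial as a plane bundle, so for $s\neq0$ Theorem \ref{nonzero} applies. For $s=0$, Proposition \ref{curvature} gives an analytic solution of \eqref{zero} representing the real characteristic class of $E$. This is the curvature of a connection on $E$. Proposition \ref{pairs}(ii) turns it into analytic reduction data, which are realised by Theorem \ref{inverse}.
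\end{proof}

\section{Closed nearly K\"ahler manifolds}\label{closed}

Theorem \ref{nonzero} applies to overtwisted contact structures. We finish by showing that the resulting manifolds never lie equivariantly in closed nearly K\"ahler manifolds.

\begin{prop}
If $M$ is closed, the contact structure on each component of a regular reduction is tight.
\end{prop}
\begin{proof}
By Gray stability we may assume $s\ne0$, and by exchanging $U$ and $V$ that $s>0$. On $\{\nu\ge s\}$ the action is locally free. At a critical orbit, $U$ and $V$ span a complex line, and the stabiliser acts faithfully on the normal space through $\mathrm{SU}(2)$. So $X=\{\nu\geq s\}/T^2$ is a compact orbifold with isolated singularities.

The form $\Omega=d(\nu^{-4/3}\alpha_0)$ descends to $X$. By \eqref{nk} we have $d\alpha_0=-4\bigl(\nu\sigma-(U\hook\sigma)\wedge(V\hook\sigma)\bigr)$. At a critical orbit, $\Omega$ is therefore $-4\nu^{-1/3}\sigma$ on the normal space. Elsewhere \eqref{su3} gives
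\[
\Omega=\nu^{-4/3}f\Bigl(\alpha_1\wedge\alpha_2-\frac{d\nu\wedge\alpha_0}{3\nu}\Bigr).
\]
Thus $\Omega$ is symplectic. The Liouville field $Y$ of $\nu^{-4/3}\alpha_0$ has $d\nu(Y)=-3\nu/f<0$, so the boundary is convex. Isolated symplectic orbifold points can be resolved by a local modification \cite{CFM}. Each boundary component of the resolution is tight by the theorem of Eliashberg and Gromov \cite{Geiges}.
\end{proof}

\begin{remark}
We have not determined which contact structures occur at the level zero, nor which tight contact manifolds are reductions of closed nearly K\"ahler manifolds.
\end{remark}

\end{document}
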